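\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
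\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Characters and local cohomology for rank varieties]{Characters and local cohomology for rank varieties in arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14F10, 14M15, 32S35}
\keywords{$\D$-modules, collapsing of homogeneous bundles, local cohomology, Hodge filtration}

\begin{abstract}
Let $X$ be a representation of a connected reductive group. We study the rank varieties of $X$, which are the images of Kempf's collapsings of completely reducible homogeneous bundles. They include the cones over all flag varieties, the determinantal varieties, and the subspace varieties of tensors. We determine the character of the intersection cohomology $\D$-module of every rank variety, and of every simple equivariant $\D$-module supported on the variety of highest weight vectors, in each case refined by the Hodge filtration. We also prove a formula of Hochster type for the composition factors and weights of each local cohomology module with support in a union of rank varieties. Raicu's theorem on Veronese cones is the case of the smallest non-zero rank variety in $\Sym^dW$.
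\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $\WW$. Let $X$ be a representation of $G$ of dimension $N$, with coordinate ring $S$ and Weyl algebra $\D$. We assume that some central cocharacter of $G$ has only positive weights on $X$, which can be arranged by adjoining the scalars. The weights of $X$ then span a pointed cone. For a face $\s$ of this cone, let $X_\s$ be the sum of the weight spaces with weights in $\s$. We call
\[Z_\s=G\cdot X_\s\]
a \defi{rank variety}, and write $\LL_\s$ for its intersection cohomology $\D$-module. The zero face gives the simple module at the origin, $E=\LL_0=\det(X)\oo\Sym(X)$. Here are some examples.
\begin{itemize}
\item For $X=\Sym^dW$ we get the varieties $Z_r$ of forms that can be written in $r$ variables, cut out by the $(r+1)$-minors of the first catalecticant matrix \cite{Por}. The Veronese cone is $Z_1$.
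\item For any irreducible $X$, an extremal ray gives the cone of highest weight vectors. This is a cone over a flag variety $G/P$.
\item We also get the determinantal varieties of general, symmetric and skew-symmetric matrices, the tensors of bounded multilinear rank, the varieties of complexes, and, when $G$ is the diagonal torus, the coordinate subspaces.
\end{itemize}
Raicu \cite[Theorem~1.2]{Rai17} computed the characters of the simple equivariant $\D$-modules on a Veronese cone, and the local cohomology with support in it. We extend both parts of his theorem to all pairs $(G,X)$:
\begin{enumerate}
\item We compute the character of every $\LL_\s$, and of every simple equivariant $\D$-module supported on the variety of highest weight vectors. The formulas give each graded piece of the Hodge filtration.
\item For every union $Z$ of rank varieties, we compute the composition factors and weights, and hence the character, of each individual module $H^i_Z(S)$.
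\end{enumerate}

The answer is simplest for the cone $Z=G\cdot\CC v$, where $v$ is a highest weight vector of an irreducible representation $X=V_\omega$ with $N>1$. Write $\omega=d\theta$ with $\theta$ a primitive character of $T$. Let $P$ be the stabilizer of $\CC v$, let $L\supset T$ be its Levi subgroup, and put $p=\dim G/P$ and $b_a=\dim H^{2a}(G/P)$. Let $\nu^j_\mu$ be the multiplicity of the irreducible $L$-module of highest weight $\mu$ in
\begin{equation}\label{eq:nu}
\det(X)\oo\Sym(X/\fg v)\oo\delta_j,\qquad\text{where}\quad\delta_j=\bigoplus_{k\equiv j\ (\mathrm{mod}\ d)}\CC_{k\theta},
\end{equation}
and let $\nu^j_\mu=0$ if $\mu$ is not dominant for $L$. With $w\cdot\la=w(\la+\rho)-\rho$, set
\[m^j_\la=\sum_{w\in\WW}(-1)^{p-\ell(w)}\,\nu^j_{w\cdot\la}.\]

\begin{theorem}\label{thm:cone}
The cone $Z$ is the support of exactly $d$ simple equivariant $\D$-modules $D_0,\dots,D_{d-1}$. If $e_\la$ is the multiplicity of $V_\la$ in $E$, then the multiplicity of $V_\la$ in $D_j$ is
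\[
\begin{cases}
m^0_\la+(-1)^{p+1}\,b_{\lfloor p/2\rfloor}\,e_\la,& j=0;\\
m^j_\la,& j=1,\dots,d-1.
\end{cases}
\]
The composition factors of the modules $H^\bullet_Z(S)$ are one copy of $D_0$ in degree $N-p-1$, and $b_a-b_{a-1}$ copies of $E$ in degree $N-1-2a$ for $1\le a\le p/2$.
\end{theorem}

For $X=\Sym^dW$ with $\dim W=n$, we have $p=n-1$ and $b_0=\dots=b_p=1$. As a $\GL_{n-1}$-module, $X/\fg v=\bigoplus_{k=2}^d\Sym^k\CC^{n-1}$. The $L$-dominant weights $w\cdot\la$ are
\[(\la_i-i+1;\ \la_1+1,\dots,\la_{i-1}+1,\la_{i+1},\dots,\la_n),\qquad \ell(w)=i-1,\]
so Theorem~\ref{thm:cone} becomes Raicu's theorem term by term.

For the general statements we need more notation. A face $\s$ is \defi{standard} if it is cut out by an antidominant cocharacter $\gamma_\s$ that is non-negative on the weights of $X$. The stabilizer of $X_\s$ is then a parabolic subgroup $P_\s\supset B$. Let $\Lambda$ be the set of standard faces $\tau$ such that $Z_\s\ne Z_\tau$ for all standard $\s\subsetneq\tau$. This set indexes the rank varieties, and it can be found by a dimension count (Section~\ref{subsec:faces}). For $\s\in\Lambda$ we put
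\[z_\s=\dim Z_\s=\dim X_\s+\dim G/P_\s,\qquad c_\s=N-z_\s.\]
The subgroup $\WW^\s\subset\WW$ that fixes $\s$ pointwise acts as a reflection group on the space $\s^\perp$ of rational cocharacters vanishing on $\s$. Let
\[A_\s=\QQ[\s^\perp]\big/\big(\QQ[\s^\perp]^{\WW^\s}_+\big)\]
be its coinvariant algebra, graded by polynomial degree. If $\cc$ is a face, or a chain of faces, containing $\s$, then $A_\s^\cc$ denotes the invariants of the stabilizer of $\cc$ in $\WW^\s$. For $\s\subset\tau$ in $\Lambda$ we define the \defi{Euler class}
\begin{equation}\label{eq:euler}
\eps_{\s,\tau}=\frac{\prod\big(\text{weights of }X_\tau/X_\s\big)\big|_{\s^\perp}}{\prod\big(\text{weights of }\fp_\tau/(\fp_\s\cap\fp_\tau)\big)\big|_{\s^\perp}}.
\end{equation}
We will see that this is a polynomial whose image in $A_\s$ lies in $A_\s^\tau$. Let $f_{\s,\tau}(q)$ be the Hilbert series of $A^\tau_\s$, a quotient of two Poincar\'e polynomials of Weyl groups. Let $h_{\s,\tau}(q)$ be the Hilbert series of the ideal $\eps_{\s,\tau}A_\s^\tau$.

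The \defi{Hodge character} of an equivariant mixed Hodge module $M$ on $X$ is $[M]_t=\sum_k[\gr^F_kM]\,t^k$. Setting $t=1$ gives the usual character. Put $\xi_\tau=X/X_\tau$, $\Sym_t=\sum t^k\Sym^k$ and $\bw_{-t}=\sum(-t)^k\bw^k$. For a character $R$ of the Levi subgroup of $P_\tau$, possibly depending on $t$, let
\begin{equation}\label{eq:Pi}
\Pi_\tau(R)=(-t)^{-\dim G/P_\tau}\;t^{\dim\xi_\tau}\,\Ind_{P_\tau}\Big(\bw_{-t}(\fg/\fp_\tau)\oo\det(\xi_\tau)\oo\Sym_t(\xi_\tau)\oo R\Big),
\end{equation}
where $\Ind$ is the alternating sum (\ref{eq:Ind}) given by Bott's theorem.

\begin{theorem}\label{thm:char}
For every $\tau\in\Lambda$, each irreducible representation has finite multiplicity in $\LL_\tau$, and
\[[\LL_\tau]_t=\Pi_\tau(\Sym X_\tau^*)-\sum_{\s\in\Lambda,\ \s\subsetneq\tau}(-1)^{z_\tau-z_\s}\,h_{\s,\tau}(t^{-1})\,[\LL_\s]_t.\]
The polynomials $h_{\s,\tau}$, together with auxiliary polynomials $g_{\s,\tau}$, are uniquely determined by the conditions $g_{\s,\s}=1$, $\deg g_{\s,\tau}<(z_\tau-z_\s)/2$ for $\s\ne\tau$, and
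\begin{equation}\label{eq:rec}
f_{\s,\tau}=\sum_{\s'\in\Lambda,\ \s\subset\s'\subset\tau}g_{\s,\s'}\,h_{\s',\tau},\qquad h_{\s,\tau}(q)=q^{z_\tau-z_\s}h_{\s,\tau}(q^{-1}).
\end{equation}
\end{theorem}

Theorem~\ref{thm:twist} gives the corresponding formula for all equivariant local systems on orbits of highest weight vectors, including reducible $X$.

Now let $Z=\bigcup_{\tau\in\Delta}Z_\tau$, where $\Delta$ is a non-empty order ideal of $\Lambda$. For $\s\in\Delta$ consider the complex of finite dimensional graded vector spaces
\begin{equation}\label{eq:K}
K_\s^k=\bigoplus_{\substack{\cc=(\tau_0\subsetneq\dots\subsetneq\tau_k)\\ \tau_i\in\Delta,\ \s\subset\tau_0}}\eps_{\s,\tau_0}\,A_\s^{\cc},
\qquad(\partial\phi)(\cc)=\sum_i(-1)^i\phi(\cc\setminus\tau_i).
\end{equation}
It is a subcomplex of the simplicial cochain complex of the poset $\Delta_{\ge\s}$ with coefficients in $A_\s$.

\begin{theorem}\label{thm:loccoh}
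The multiplicity of $\LL_\s$ as a composition factor of $H^i_Z(S)$ is
\[\sum_{k+2a=c_\s-i}\dim H^k(K_\s)_a\qquad(\s\in\Delta),\]
and there are no other composition factors. More precisely, the associated graded of $H^i_Z(S)$ for the weight filtration is the direct sum of the Tate twists $\LL_\s(a-c_\s)$, each taken $\dim H^{c_\s-i-2a}(K_\s)_a$ times. In particular,
\[[H^i_Z(S)]_t=\sum_{\s\in\Delta}\ \sum_{k+2a=c_\s-i}\dim H^k(K_\s)_a\cdot t^{a-c_\s}\,[\LL_\s]_t.\]
\end{theorem}

To illustrate the theorem we return to $X=\Sym^dW$, with $d\ge2$ and $\dim W=n$. Here $\Lambda=\{0,\dots,n\}$ and $z_s=N_s+s(n-s)$, where $N_s=\binom{s+d-1}{d}$. We write $\binom{a}{b}_q$ for the Gaussian binomial coefficients.

\begin{theorem}\label{thm:cat}
Let $1\le r<n$, and for $0\le s\le r$ let $H_s(q)=\sum_i[H^i_{Z_r}(S):\LL_s]\,q^i$.
\begin{itemize}
\item[(a)] If $\binom{s+d-1}{s}\ge n$, then $H_s(q)=q^{c_s-(r-s)(r-s+2)}\binom{n-s-1}{r-s}_{q^{-2}}$.
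\item[(b)] If $d\ge2n-4$, then $H_0(q)=q^{N-r^2-1}\binom{r-1}{1}_{q^{-2}}\binom{n-1}{r}_{q^{-2}}$.
\item[(c)] For all $n$ and all $d\ge3$,
\[\max\{i:H^i_{Z_r}(S)\ne0\}\le N-\min_{0\le u\le r}\big\{\min(2N_u,z_u)+(r-u)(r-u+2)\big\}.\]
Equality holds if $r$ is not of the form $u-1+\binom{u+d-2}{d-1}$ with $u\ge1$.
\end{itemize}
\end{theorem}

Parts (a) and (b) give all the composition factors once $d\ge\max(n,2n-4)$. In general the cohomology of $K_\s$ is a finite problem in linear algebra, for which we do not have a closed formula. We also do not treat non-constant local systems, except on orbits of highest weight vectors.

Since \cite{Rai17}, characters and local cohomology have been computed for spaces of matrices \cite{Rai16,RW16} (following \cite{RW14}), and for several other representations with finitely many orbits \cite{LRW,Per20,LP1,LP2,LW}. Hodge and weight filtrations were described for generic matrices in \cite{PR,Per24}, and for localizations on multiplicity-free spaces in \cite{LY}. Our results place no restriction on the orbits of $X$. Earlier, Van den Bergh \cite{VdB} used small collapsings to study local cohomology along the null cone. The composition factors and weights of local cohomology are known for cones over smooth projective varieties (see \cite{HP} and \cite[Section~2]{GRSW}), so the new part of Theorem~\ref{thm:cone} is the character formula. For the diagonal torus, Theorem~\ref{thm:loccoh} is the known formula for squarefree monomial ideals \cite{Mus,AGZ}.

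As in \cite{Rai17}, we compute characters by pushing forward from a homogeneous vector bundle. To separate the summands of the direct image, we show that the preimage of each rank stratum is a smooth bundle of flag varieties. The intersection form that controls the Decomposition Theorem \cite{dCM,JMW} is then multiplication by the class (\ref{eq:euler}). The recursion (\ref{eq:rec}) is of the kind studied by Stanley \cite{Sta}. For local cohomology we resolve the constant sheaf of $Z$ by collapsings indexed by chains of faces, in the spirit of Vassiliev's resolution of the determinantal hypersurface \cite{Vas}. The resulting spectral sequence degenerates by Deligne's weight argument \cite{Del}, and we identify its first page with the complexes $K_\s$.

Section~\ref{sec:prelim} contains background and the geometry of the rank stratification. The character formulas are proved in Section~\ref{sec:char}, and the results on local cohomology in Section~\ref{sec:loccoh}.

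\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible representations and Bott's theorem {\cite[Ch.~4]{Wey}}}\label{subsec:bott}

A representation is \defi{admissible} if every irreducible has finite multiplicity in it. By a character we mean a possibly infinite formal sum of irreducibles with coefficients in $\ZZ[t^{\pm1}]$. Let $P\supset B$ be a parabolic subgroup with Levi subgroup $L\supset T$, and let $p=\dim G/P$. For a character $R=\sum_\mu r_\mu V^L_\mu$ of $L$ we define
\begin{equation}\label{eq:Ind}
\Ind_P(R)=\sum_{\la\text{ dominant}}\Big(\sum_{w\in\WW}(-1)^{\ell(w)}r_{w\cdot\la}\Big)V_\la,
\end{equation}
where $r_\mu=0$ if $\mu$ is not dominant for $L$. We use the same letter for a $P$-module and for its homogeneous bundle on $G/P$. If $R$ is a finite dimensional $P$-module, then Bott's theorem and Serre duality give
\begin{equation}\label{eq:bott}
\chi(G/P,\Omega^p\oo R)=(-1)^p\Ind_P(R).
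\end{equation}
Moreover, $V_\la$ can occur in $H^\bullet(G/P,\Omega^p\oo R)$ only if some $w\cdot\la$ is a weight of $R$.

\subsection{Mixed Hodge modules {\cite{Sai88,Sai90}}}\label{subsec:mhm}

We use left $\D$-modules, and write $\HH^l$ for the cohomology modules of a complex of mixed Hodge modules. The module $\LL_\s$ is pure of weight $z_\s$, its dual is $\LL_\s(z_\s)$, and its Hodge filtration starts in degree $c_\s$. We have $[M(a)]_t=t^a[M]_t$. Morphisms are strict for $F$, so the Hodge character is additive. Since $G$ is connected, every $\D$-linear map between equivariant $\D$-modules is equivariant. For local systems of finite order we extend the coefficients to a cyclotomic field.

If $\pi$ is projective, then the filtered direct image of a Hodge module is strict. If the source $Y$ is also smooth, then $\HH^l\pi_*\QQ_Y$ is semisimple and pure of weight $l$, and $\pi_*\QQ_Y$ is the direct sum of its shifted cohomology modules (the Decomposition Theorem).

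For a closed subset $\iota:Z\to X$, the module $H^i_Z(S)$ underlies $\HH^i(\iota_*\iota^!\QQ_X[N])$. Writing $\mathbb{D}$ for duality, we get
\begin{equation}\label{eq:dual}
H^i_Z(S)=\mathbb{D}\big(\HH^{N-i}\iota_*\QQ_Z\big)(-N).
\end{equation}
Finally, the derived categories of mixed Hodge modules and the six operations lift to stable $\infty$-categories \cite{Tub}. We use this only to totalize the direct images from a finite semisimplicial variety.

\subsection{Faces and the rank stratification}\label{subsec:faces}

The combinatorics in this subsection is familiar from the theory of reductive monoids \cite{Ren}. We include the proofs.

Every face is $\WW$-conjugate to a standard one. Let $\s$ be standard. The space $X_\s$ is the lowest weight space of $\gamma_\s$, so it is $B$-stable and the unipotent radical of $P_\s$ acts trivially on it. By Kempf's theorem \cite[Theorem~0]{Kem}, the $G$-saturation of a completely reducible submodule for a parabolic subgroup is closed and normal. This applies to $Z_\s$.

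Conversely, let $U\subset X$ be a completely reducible $P$-submodule. We can decompose $X$ into irreducibles $V_i$ so that $U$ is the sum of some of the spaces $V_i^{R_u(P)}$. After adjoining the scalars on each $V_i$ to $G$, we get $U=X_\s$ for a face $\s$. Thus all of Kempf's varieties are rank varieties.

Let $\mu_\s$ be the weight of the $B$-stable line $\det(X_\s)\subset\bw X$. It is dominant and lies in the relative interior of $\s$. Its stabilizer $\WW_\s$ is the Weyl group of $P_\s$, and is also the stabilizer of the face $\s$.

\begin{lemma}\label{lem:incidence}
Let $\s,\tau$ be standard faces and $g\in G$. Then $X_\s\subset gX_\tau$ if and only if $\s\subset\tau$ and $g\in P_\s P_\tau$. If $w\in\WW$ and $\s\subset w\tau$, then $w\in\WW_\s\WW_\tau$.
\end{lemma}

\begin{proof}
Sufficiency is clear. By the Bruhat decomposition, it remains to consider $w\in\WW$ with $\s\subset w\tau$. Put $\mu=\mu_\s$ and $\gamma=\gamma_\tau$. Since $\mu-w^{-1}\mu$ is a non-negative combination of simple roots,
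\[0\le\langle\mu,\gamma\rangle\le\langle w^{-1}\mu,\gamma\rangle=0.\]
Hence $\mu\in\tau$, so $\s\subset\tau$. Let $I$ be the set of simple roots vanishing on $\gamma$. Choose $u\in\WW_I\subset\WW_\tau$ such that $\mu'=uw^{-1}\mu$ is dominant with respect to $I$. As $\langle\mu-\mu',\gamma\rangle=0$, the difference $\mu-\mu'$ is a non-negative combination of roots in $I$. So $\mu'$ is also non-negative on the other simple coroots. Therefore $\mu'=\mu$, and $w\in\WW_\s u$.
\end{proof}

A simple root $\alpha$ of $\WW_\s$ is of the \defi{first kind} if $\alpha^\vee\in\s^\perp$, and of the \defi{second kind} otherwise. In the second case $s_\alpha$ preserves $\s$ and moves one of its points, so $\alpha$ lies in the linear span of $\s$. Roots of different kinds are therefore orthogonal. The group $\WW^\s$ is generated by reflections, hence by the simple reflections of the first kind.

Let $G_\s\subset P_\s$ be the connected reductive group generated by the subtorus $T_\s$ corresponding to $\s^\perp$ and by the subgroups $\SL_2$ attached to the roots of the first kind. Its Weyl group is $\WW^\s$. It acts trivially on $X_\s$, because its maximal torus $T_\s$ does. For a chain $\cc$ of standard faces, let $P_\cc=\bigcap_{\tau\in\cc}P_\tau$. Suppose that all members $\tau$ of $\cc$ contain $\s$. Then the roots of the second kind vanish on each $\gamma_\tau$, so they belong to the Levi subgroup of $P_\cc$. It follows that
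\begin{equation}\label{eq:trans}
P_\s=G_\s\cdot(P_\s\cap P_\cc).
\end{equation}

The translates $gX_\s$ are closed under intersection, because $X_\s\cap bwX_\tau=bX_{\s\cap w\tau}$ for $b\in B$, $w\in\WW$ and $\s,\tau$ standard. So each $x\in X$ lies in a smallest translate. Let $O_\s$ be the set of $x$ for which this is a translate of $X_\s$. By Lemma~\ref{lem:incidence},
\[Z_\tau=\bigsqcup_{\s\subset\tau}O_\s.\]
Thus $O_\tau$ is open in the irreducible variety $Z_\tau$, and it is non-empty exactly when $\tau\in\Lambda$. The proper map $G\times_{P_\s}X_\s\to Z_\s$ is bijective over the normal variety $O_\s$. Hence
\begin{equation}\label{eq:stratum}
O_\s\simeq G\times_{P_\s}X_\s^\circ,\qquad X_\s^\circ=X_\s\cap O_\s,
\end{equation}
and $O_\s$ is smooth. For $\s\in\Lambda$ contained in a standard face $\tau$, Lemma~\ref{lem:incidence} gives
\[\dim(O_\s\cap X_\tau)=\dim X_\s+\dim P_\tau/(P_\s\cap P_\tau).\]
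So $\tau\in\Lambda$ if and only if this number is less than $\dim X_\tau$ for all $\s\in\Lambda$ with $\s\subsetneq\tau$.

For a chain $\cc=(\tau_0\subsetneq\dots\subsetneq\tau_k)$ in $\Lambda$, consider the projective map
\[\pi_\cc:Y_\cc=G\times_{P_\cc}X_{\tau_0}\longrightarrow X.\]

\begin{proposition}\label{prop:fibers}
Let $\s\in\Lambda$ with $\s\subset\tau_0$, and let $x\in X_\s^\circ$. The reduced preimage $\pi_\cc^{-1}(O_\s)$ is smooth, and it is the pullback to $O_\s$ of a bundle of flag varieties on $G/P_\s$. The fiber over $x$ is $G_\s/(G_\s\cap P_\cc)$, and its cohomology ring is $A^\cc_\s$ with degrees doubled. The Euler class of the normal bundle of $\pi_\cc^{-1}(O_\s)$ in $Y_\cc$ restricts to $\pm\eps_{\s,\tau_0}$ on this fiber.
\end{proposition}

\begin{proof}
We have $x\in gX_{\tau_0}$ if and only if $X_\s\subset gX_{\tau_0}$. By Lemma~\ref{lem:incidence} the fiber is $P_\s P_{\tau_0}/P_\cc$, independently of $x\in X_\s^\circ$. By (\ref{eq:trans}) we have $P_{\tau_0}=G_{\tau_0}P_\cc$, and $G_{\tau_0}\subset P_\s$. So the fiber is
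\[P_\s/(P_\s\cap P_\cc)=G_\s/(G_\s\cap P_\cc).\]
Together with (\ref{eq:stratum}) this gives $\pi_\cc^{-1}(O_\s)\simeq G\times_{P_\s\cap P_\cc}X_\s^\circ$. The description of the cohomology ring is Borel's theorem.

The map $Y_\cc\to Y_{\tau_0}$ is smooth, so for the last claim we may assume $\cc=(\tau)$. Since $G_\s$ fixes $x$, the normal bundle is $G_\s$-homogeneous along the fiber. Its Euler class is, up to sign, the product of the $T_\s$-weights at the base point. The character of the normal space there is
\[[\fg/\fp_\tau]+[X_\tau]-[\fg/(\fp_\s\cap\fp_\tau)]-[X_\s]=[X_\tau/X_\s]-[\fp_\tau/(\fp_\s\cap\fp_\tau)].\]
Every weight on the right is positive on $\gamma_\s\in\s^\perp$. The fraction (\ref{eq:euler}) is therefore defined, and it equals the product of the normal weights.
\end{proof}

\subsection{Direct images from homogeneous bundles}

The next statement is a filtered version of the method of \cite[Section~2.6]{Rai17}.

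\begin{proposition}\label{prop:push}
Let $\MM$ be an equivariant pure Hodge module on $Y_\tau$. Let $R_k$ be the $P_\tau$-module of sections of $\gr^F_k\MM$ on the fiber $X_\tau$ of $Y_\tau\to G/P_\tau$. Assume that $\bigoplus_kR_k$ has finite dimensional weight spaces, with weights in the linear span of $\tau$. Then the modules $\HH^l\pi_{\tau*}\MM$ are admissible, and
\[\sum_l(-1)^l[\HH^l\pi_{\tau*}\MM]_t=\Pi_\tau\Big(\sum_kR_k\,t^k\Big).\]
\end{proposition}

\begin{proof}
Drop the index $\tau$ from $P_\tau$ and $\xi_\tau$, and put $p=\dim G/P$ and $\kappa=\dim\xi$. Let $\mathcal N$ be the direct image of $\MM$ under $Y_\tau\hookrightarrow X\times G/P$. The normal bundle of this embedding is $\xi$. Filtering by the order in the normal directions, we see that $\gr^F_k\mathcal N$, viewed as a sheaf on $G/P$, has a finite filtration with quotients
\[\det(\xi)\oo\Sym^a\xi\oo R_{k-a-\kappa},\qquad a\ge0.\]
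By strictness, $\gr^F_k\HH^l\pi_{\tau*}\MM$ is the $l$-th hypercohomology group of the graded relative de Rham complex. This complex has $\Omega^i_{G/P}\oo\gr^F_{k+i}\mathcal N$ in degree $i-p$.

The cocharacter $\gamma_\tau$ is positive on $\xi$ and zero on all $R_k$. Hence $\Sym(\xi)\oo\bigoplus_kR_k$ has finite dimensional weight spaces. By Section~\ref{subsec:bott}, each $V_\la$ occurs only finitely often in the cohomology of all these sheaves together. This proves admissibility, and allows us to take Euler characteristics. The formula follows from (\ref{eq:bott}) and the identity
\[\sum_i(-1)^{i-p}t^{-i}\Omega^i=t^{-p}\,\Omega^p\oo\bw_{-t}(\fg/\fp).\qedhere\]
\end{proof}

\section{Equivariant $\D$-modules on rank varieties}\label{sec:char}

We first make the Decomposition Theorem explicit for the maps $\pi_\cc$. For a non-empty subchain $\cc'\subset\cc$ there is a natural map $Y_\cc\to Y_{\cc'}$ over $X$. In Section~\ref{sec:loccoh} we will need to know the effect of these maps as well.

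\begin{theorem}\label{thm:dec}
For every chain $\cc=(\tau_0\subsetneq\dots\subsetneq\tau_k)$ in $\Lambda$ there are isomorphisms
\[\HH^l\pi_{\cc*}\QQ\simeq\bigoplus_{\substack{\s\in\Lambda,\ \s\subset\tau_0\\ z_\s+2a=l}}\LL_\s(-a)\oo\big(\eps_{\s,\tau_0}A_\s^\cc\big)_a.\]
Under these isomorphisms, the pullback maps $\HH^l\pi_{\cc'*}\QQ\to\HH^l\pi_{\cc*}\QQ$ are given on the summands with $\s\subset\tau_0$ by inclusions of subspaces of $A_\s$.
\end{theorem}

\begin{proof}
Put $C=\pi_{\cc*}\QQ$. The variety $G/P_\s$ is simply connected. By Proposition~\ref{prop:fibers}, the ordinary cohomology sheaves of $C$ on $O_\s$ vanish in odd degrees, and in degree $2a$ they are sums of copies of the constant sheaf $\QQ(-a)$. Every direct summand of $C$ has the same property. The support of a simple summand is therefore some $Z_\tau$, and its local system is constant. So $C$ is a direct sum of complexes
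\[C_{\tau,a}=\LL_\tau(-a)[-z_\tau-2a].\]

Fix $\s\in\Lambda$ and $x\in X_\s^\circ$, and let $j:O_\s\to X$ be the inclusion. Using ordinary stalk cohomology, define the additive functor
\[I_{\s,a}(C')=\operatorname{Im}\big(H^{2a}(j^!C')_x\longrightarrow H^{2a}(j^*C')_x\big).\]
Let $C_{\tau,a'}$ be a summand of $C$. If $\s\not\subset\tau$, then $I_{\s,a}(C_{\tau,a'})=0$ for reasons of support. If $\s\subsetneq\tau$, then $j^*\LL_\tau$ lives in degrees $<-z_\s$ and $j^!\LL_\tau$ in degrees $>-z_\s$, so we again get zero. If $\s=\tau$, we get a line when $a'=a$, and zero otherwise.

Thus $I_{\s,a}(C)$ is the multiplicity space of $C_{\s,a}$ in $C$. For a morphism $\phi$ between two such sums, $I_{\s,a}(\phi)$ is the scalar matrix formed by the components of $\phi$ between the copies of $C_{\s,a}$. The same matrix describes $\HH^{z_\s+2a}(\phi)$ on the $\LL_\s$-isotypic parts.

Now let $\s\subset\tau_0$, and let $\iota$ be the inclusion of the smooth variety $\pi_\cc^{-1}(O_\s)$ in $Y_\cc$. By proper base change, $j^!C\to j^*C$ is the direct image of $\iota^!\QQ\to\iota^*\QQ$. Under the Thom isomorphism this is the cup product with the Euler class of the normal bundle. Proposition~\ref{prop:fibers} then gives
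\[I_{\s,a}(C)=\big(\eps_{\s,\tau_0}A_\s^\cc\big)_a\subset H^{2a}(\pi_\cc^{-1}(x)).\]
On the fibers over $x$, the map $Y_\cc\to Y_{\cc'}$ is the natural projection between flag varieties of $G_\s$. It induces the inclusion $A_\s^{\cc'}\subset A_\s^\cc$, and this proves the last assertion.
\end{proof}

In particular, the differential in (\ref{eq:K}) is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Apply Proposition~\ref{prop:push} to $\MM=\QQ_{Y_\tau}[z_\tau]$. Here $R_0=\Sym X_\tau^*$, and $R_k=0$ for $k\ne0$. By Theorem~\ref{thm:dec},
\begin{equation}\label{eq:dec}
\pi_{\tau*}\MM\simeq\bigoplus_{\s\subset\tau}\ \bigoplus_a\LL_\s(-a)[z_\tau-z_\s-2a]\oo\big(\eps_{\s,\tau}A^\tau_\s\big)_a.
\end{equation}
Since $h_{\tau,\tau}=1$, the module $\LL_\tau$ is a summand of $\HH^0\pi_{\tau*}\MM$, so it is admissible. Taking Hodge characters yields
\[\Pi_\tau(\Sym X_\tau^*)=\sum_{\s\subset\tau}(-1)^{z_\tau-z_\s}h_{\s,\tau}(t^{-1})\,[\LL_\s]_t.\]

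Let $g_{\s,\tau}(q)=\sum_a\dim H^{2a-z_\tau}(\LL_\tau)_x\,q^a$ for $x\in O_\s$. The degree bound is the support condition for intersection cohomology. The first identity in (\ref{eq:rec}) is the stalk of (\ref{eq:dec}) at $x$, and the second is the self-duality of (\ref{eq:dec}). For uniqueness we use induction on the interval $[\s,\tau]$. For $\s\ne\tau$, the first identity determines $g_{\s,\tau}+h_{\s,\tau}$. This gives the coefficients of $h_{\s,\tau}$ in degrees $\ge(z_\tau-z_\s)/2$, and the symmetry gives the others.
\end{proof}

We turn to local systems on orbits of highest weight vectors. Write $X=V_{\omega_1}\oplus\dots\oplus V_{\omega_m}$, with highest weight vectors $v_i$. We assume that the center of $G$ surjects onto the torus $(\CC^*)^m$ of scalars on the summands, which is automatic for $m=1$. Each subset $\tau\subset\{1,\dots,m\}$ then defines a face in $\Lambda$, with $X_\tau=\bigoplus_{i\in\tau}\CC v_i$, and $O_\tau$ is the orbit of $\sum_{i\in\tau}v_i$.

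The stabilizer of this vector is the common kernel of the characters $\omega_i$, $i\in\tau$, of $P_\tau$. Its component group is abelian, and the characters of the component group correspond to the weights of $T$ of the form
\[\chi=\sum_{i\in\tau}\alpha_i\omega_i,\qquad\alpha_i\in\QQ\cap[0,1).\]
By the equivariant Riemann--Hilbert correspondence \cite[Section~11.6]{HTT}, the simple equivariant $\D$-modules supported on $G\cdot\bigoplus_i\CC v_i$ are the corresponding intersection cohomology modules $\LL_{\tau,\chi}$. We give the local systems Hodge type $(0,0)$. Let $\supp\chi=\{i:\alpha_i\ne0\}$, and put
\[R_{\tau,\chi}=\prod_{i\in\supp\chi}\Big(\sum_{k\in\ZZ}t^{\max(0,k)}e^{(k+\alpha_i)\omega_i}\Big)\cdot\prod_{i\in\tau\setminus\supp\chi}\Big(\sum_{k\le0}e^{k\omega_i}\Big).\]

\begin{theorem}\label{thm:twist}
The modules $\LL_{\tau,\chi}$ are admissible, and
\[[\LL_{\tau,\chi}]_t=\Pi_\tau(R_{\tau,\chi})-\sum_{\supp\chi\subset\s\subsetneq\tau}(-1)^{z_\tau-z_\s}\,h_{\s,\tau}(t^{-1})\,[\LL_{\s,\chi}]_t.\]
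\end{theorem}

\begin{proof}
Let $u:U\to Z_\tau$ be the open set where the components indexed by $\supp\chi$ are non-zero. It projects onto $O_{\supp\chi}$, so $\chi$ defines a rank one local system $\mathcal K$ on $U$. Let $y_i$ be the fiber coordinates of $Y_\tau$, of weights $-\omega_i$. The complement of $\pi_\tau^{-1}(U)$ is the normal crossing divisor $\prod_{i\in\supp\chi}y_i=0$. The pullback of $\mathcal K$ has non-trivial monodromy around each of its components, so its $!$- and $*$-extensions to $Y_\tau$ agree. They give a pure Hodge module $\MM$, which is locally
\[\prod_iy_i^{-\alpha_i}\cdot\mathcal O_{Y_\tau}\big[y_i^{-1}:i\in\supp\chi\big]\]
with the filtration by pole order. Its fiber character is $R_{\tau,\chi}$, and Proposition~\ref{prop:push} applies.

Since $\pi_\tau$ is proper, the natural map $u_!\to u_*$ is an isomorphism on $\mathcal K\oo(\pi_{\tau*}\QQ[z_\tau])|_U$, and both sides equal $\pi_{\tau*}\MM$. It is then an isomorphism on each summand $\mathcal K\oo\LL_\s|_U$ given by (\ref{eq:dec}). Such a summand is non-zero exactly when $\supp\chi\subset\s$, and in that case its extension is $\LL_{\s,\chi}$. We conclude by taking Hodge characters.
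\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:cone}]
Take $m=1$ and $\tau=\{1\}$. The modules with support $Z$ are $D_j=\LL_{\tau,j\theta}$ for $0\le j<d$. Set $t=1$. As an $L$-module,
\[\xi_\tau=(\CC_\omega\oo\fg/\fp)\oplus X/\fg v.\]
We have $\CC_\omega\oo\delta_j=\delta_j$. We also have $\bw_{-1}(\fg/\fp)\oo\Sym(\fg/\fp)=1$, where the sum is finite in each $\gamma_\tau$-degree. So (\ref{eq:Pi}) simplifies, for every $j$, to
\[\Pi_\tau(\delta_j)=(-1)^p\Ind_P\big(\det(X)\oo\Sym(X/\fg v)\oo\delta_j\big)=\sum_\la m^j_\la V_\la.\]
For $j\ne0$ this is the character of $D_j$, by Theorem~\ref{thm:twist}.

For $j=0$ write $\delta_0=\Sym X_\tau^*\oplus R$, with $R=\bigoplus_{k\ge1}\CC_{k\omega}$. The $L$-module $\det(\xi_\tau)\oo\Sym(\xi_\tau)\oo R$ is the restriction of $E$, and $\Ind_P(\bw_{-1}(\fg/\fp))=\sum_ab_a$. Hence $\Pi_\tau(R)=(-1)^p(\sum_ab_a)E$.

Up to sign, $\eps_{0,\tau}=\omega$ is an ample class in $A_0^\tau=H^\bullet(G/P)$. Hard Lefschetz gives $h_{0,\tau}(1)=\sum_ab_a-b_{\lfloor p/2\rfloor}$. By Theorem~\ref{thm:char},
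\[\Pi_\tau(\delta_0)=D_0+(-1)^{p+1}h_{0,\tau}(1)\,E+\Pi_\tau(R)=D_0+(-1)^p\,b_{\lfloor p/2\rfloor}\,E.\qedhere\]
\end{proof}

\section{Local cohomology with support in rank varieties}\label{sec:loccoh}

Throughout this section $Z=\bigcup_{\tau\in\Delta}Z_\tau$, and we regard $\QQ_Z$ as a complex on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:loccoh}]
Let $Y_k$ be the disjoint union of the $Y_\cc$ over the chains $\cc$ in $\Delta$ with $k+1$ members. Deleting members of a chain makes $Y_\bullet$ a finite semisimplicial variety over $Z$, with structure maps $\pi_k$. There are three steps:
\begin{itemize}
\item[(a)] The map from $\QQ_Z$ to the totalization of $\pi_{\bullet*}\QQ$ is an isomorphism.
\item[(b)] The resulting spectral sequence degenerates at the second page, which is given by the cohomology of the complexes $K_\s$.
\item[(c)] Duality turns this into the statement about local cohomology.
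\end{itemize}

By equivariance it suffices to check (a) on the stalk at a point $x\in X_\s^\circ$, with $\s\in\Delta$. By Proposition~\ref{prop:fibers}, the stalk of the totalization is computed by a spectral sequence whose first page is the complex $\bigoplus_\cc A_\s^\cc$, where $\cc$ runs over the chains in $\Delta_{\ge\s}$. Augment this complex by the term $A_\s^\emptyset=A_\s^{\WW^\s}=\QQ$ for the empty chain. We have $A_\s^{\cc\cup\s}=A_\s^\cc$ for all $\cc$. So we can define a contracting homotopy $\eta$ by $(\eta\phi)(\cc)=\phi(\s\cup\cc)$ if $\s\notin\cc$, and $(\eta\phi)(\cc)=0$ otherwise. This proves (a).

We obtain a spectral sequence of mixed Hodge modules
\[E_1^{k,l}=\HH^l\pi_{k*}\QQ\ \Longrightarrow\ \HH^{k+l}\QQ_Z,\]
in which $d_1$ is the alternating sum of the pullback maps. The term $E_1^{k,l}$ is pure of weight $l$. The later differentials change $l$, so they vanish, and $E_2^{k,l}$ is the graded piece of weight $l$ of $\HH^{k+l}\QQ_Z$. Theorem~\ref{thm:dec} identifies the first page together with its differential, and gives
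\[E_2^{k,l}=\bigoplus_{\s\in\Delta,\ z_\s+2a=l}\LL_\s(-a)\oo H^k(K_\s)_a.\]
This proves (b).

For (c) we use (\ref{eq:dual}). A summand $\LL_\s(-a)$ of $E_2^{k,l}$ contributes
\[\mathbb{D}(\LL_\s(-a))(-N)=\LL_\s(a-c_\s)\]
to $H^i_Z(S)$, where $i=N-k-l=c_\s-k-2a$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:cone}]
Here $\Delta=\{0,\tau\}$. The complex $K_\tau$ is $\QQ$, placed at $k=a=0$. With $H=H^\bullet(G/P)$, the complex $K_0$ is the injection $\QQ\oplus\omega H\to H$. By hard Lefschetz its cokernel has dimension $b_a-b_{a-1}$ in degree $a$ for $1\le a\le p/2$, and vanishes in the other degrees.
\end{proof}

The complexes $K_\s$ can be shortened using the topology of the weight cone. For $\tau\in\Delta$, let $\lk(\tau)$ be the order complex of the poset of all faces that strictly contain $\tau$ and are $\WW$-conjugate to a member of $\Delta$. Let $J_\tau\subset K_\tau$ be the subcomplex formed by the chains with $\tau_0=\tau$.

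\begin{lemma}\label{lem:link}
We have
\begin{equation}\label{eq:hochster}
H^k(J_\tau)=\big(A_\tau\oo\widetilde H^{k-1}(\lk(\tau))\big)^{\WW^\tau}.
\end{equation}
The filtration of $K_\s$ by the first member $\tau$ of a chain has quotients $\eps_{\s,\tau}A_\s^\tau\oo J_\tau$, for $\tau\in\Delta_{\ge\s}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:incidence}, a face containing $\tau$ is $\WW_\tau$-conjugate to a unique standard face $\tau_1\supset\tau$. Reflections of the second kind preserve $\tau_1$, so the two faces are $\WW^\tau$-conjugate. Repeating this with $\WW^{\tau_1}\subset\WW^\tau$, we see that each $\WW^\tau$-orbit of simplices of $\lk(\tau)$ contains exactly one chain of standard faces. Hence $J_\tau^k$ is the space of $\WW^\tau$-equivariant reduced $(k-1)$-cochains on $\lk(\tau)$ with values in $A_\tau$. This gives (\ref{eq:hochster}).

For the second claim write $\WW^\s\cap\WW_\tau=\WW'\times\WW^\tau$, where $\WW'$ is generated by reflections of the second kind for $\tau$. The ring $A_\s^{\WW'}$ is the cohomology of a bundle over $G_\s/(G_\s\cap P_\tau)$ whose fiber is the full flag variety of $G_\tau$. Choose a $\WW^\tau$-equivariant section of the restriction to the fiber. By the Leray--Hirsch theorem,
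\[A_\s^{\WW'}\simeq A_\s^\tau\oo A_\tau\]
as graded $A_\s^\tau$-modules with an action of $\WW^\tau$. Taking invariants gives compatible isomorphisms $A_\s^\cc\simeq A_\s^\tau\oo A_\tau^\cc$ for all chains $\cc$ starting at $\tau$. It remains to multiply by $\eps_{\s,\tau}$.
\end{proof}

If $\eps_{\s,\tau}=0$ in $A_\s$ for all $\tau\supsetneq\s$, then $K_\s=J_\s$ and (\ref{eq:hochster}) is the whole answer. This holds for the diagonal torus, where $A_\s=\QQ$ and we are left with the cohomology of links, as in Hochster's formula.

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The weight cone of $\Sym^dW$ is the positive orthant, and $X_s=\Sym^d\CC^s$. The algebra $A_s$ is the coinvariant algebra of the symmetric group $\mathfrak S_{n-s}$ in the variables $x_{s+1},\dots,x_n$.

For $u\le r$, the complex $\lk(u)$ is the barycentric subdivision of the $(r-u-1)$-skeleton of a simplex with $n-u$ vertices. Its only reduced cohomology is in degree $r-u-1$, and equals the $(r-u)$-th exterior power of the reflection representation of $\mathfrak S_{n-u}$. By Solomon's theorem \cite{Sol}, the graded multiplicity of this representation in $A_u$ is the $(r-u)$-th elementary symmetric polynomial in $q,\dots,q^{n-u-1}$. The spectral sequence of the filtration in Lemma~\ref{lem:link} now shows that $K_s$ has the same cohomology as a complex $\overline K_s$ whose terms have Hilbert series
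\begin{equation}\label{eq:short}
\overline K_s^{\,r-u}:\qquad h_{s,u}(q)\cdot q^{\binom{r-u+1}{2}}\binom{n-u-1}{r-u}_q,\qquad s\le u\le r.
\end{equation}

(a) For $u>s$, the polynomial $\eps_{s,u}$ is divisible by $x_{s+1}$ to the power $N_{s+1}-N_s-s=\binom{s+d-1}{s}-s$. This exponent is at least $n-s$ by hypothesis, and $x_{s+1}^{n-s}=0$ in $A_s$. So only the term $u=s$ of (\ref{eq:short}) remains, and Theorem~\ref{thm:loccoh} gives the formula.

(b) The class $\eps_{0,2}$ has degree $d+1>2(n-2)$, so it vanishes in the cohomology $A_0^2$ of the Grassmannian of planes in $W$. It divides $\eps_{0,u}$ for $u\ge2$. Thus $\overline K_0$ has only two terms, in positions $r-1$ and $r$.

We claim that $H^r(K_0)=0$. The space $K_0^r$ is spanned by the monomials in $x_1,\dots,x_r$. The image of $\partial$ contains the constants, the multiples of $x_1$, and the invariants of each transposition $(i,i+1)$ with $i<r$. Modulo these invariants we may permute the variables in a monomial, up to sign. Every non-constant monomial then becomes a multiple of $x_1$, which proves the claim.

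Since $h_{0,1}=q+\dots+q^{n-1}$, the Hilbert series of $H^{r-1}(K_0)$ is
\[q^{\binom r2+1}\binom{n-1}{1}_q\binom{n-2}{r-1}_q-q^{\binom{r+1}{2}}\binom{n-1}{r}_q=q^{\binom r2+1}\binom{r-1}{1}_q\binom{n-1}{r}_q.\]
We conclude by Theorem~\ref{thm:loccoh}.

(c) Say that an element of degree $a$ in $\overline K_s^{\,k}$ has \defi{level} $z_s+k+2a$. A cohomology class of level $\beta$ contributes to $H^{N-\beta}_{Z_r}(S)$, and the differential raises the level by one. We have $\deg\eps_{s,u}=N_u-N_s-s(u-s)$, so
\[z_s+2\deg\eps_{s,u}=2N_u-N_s+s(n-2u+s).\]
As a function of $s$, this has second difference $2-\binom{s+d-2}{d-2}\le0$ at each $s\ge1$, because $d\ge3$. Its minimum on $[0,u]$ is therefore attained at an endpoint, and equals $\min(2N_u,z_u)$. By (\ref{eq:short}), every element of $\overline K_s^{\,r-u}$ has level at least
\[\beta_u=\min(2N_u,z_u)+(r-u)(r-u+2).\]
This proves the inequality.

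Let $u$ be the smallest index that minimizes $\beta_u$, and put $k=r-u$. No non-zero element of level $\beta_u$ is a coboundary, so it suffices to find a non-zero cocycle of this level. If $z_u\le2N_u$, we take an element of lowest degree in $\overline K_u^{\,k}$, which is the last term of $\overline K_u$.

Otherwise $u\ge1$ and $N_u<u(n-u)$. For $d\ge3$ this inequality implies that the $(u-1)$-planes on a general hypersurface of degree $d$ in $\mathbb P^{n-1}$ form a non-empty variety of dimension $u(n-u)-N_u$ \cite[Th\'eor\`eme~2.1]{DM}. Its class is $\pm\eps_{0,u}$, so $\eps_{0,u}\ne0$. Hence $\overline K_0^{\,k}$ contains a non-zero element $\phi$ of degree $N_u+\binom{k+1}{2}$, and its level is $\beta_u$. From
\[\beta_u<\beta_{u-1}\le2N_{u-1}+(k+1)(k+3)\]
we get $N_u-N_{u-1}\le k+1$. The hypothesis on $r$ excludes equality. Therefore $\deg\phi<N_{u-1}+\binom{k+2}{2}$. By (\ref{eq:short}), $\overline K_0^{\,k+1}$ vanishes in this degree, so $\phi$ is a cocycle.
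\end{proof}

The proof of (a) also applies to $\GL_n$ acting on $m\times n$ matrices with $m\ge n$, since there $\eps_{s,u}=(x_{s+1}\cdots x_u)^{m-s}=0$ for $u>s$. With $c_s=(m-s)(n-s)$ it gives
\[H_s(q)=q^{(n-r)^2+(n-s)(m-n)}\binom{n-s-1}{r-s}_{q^2},\]
which is the formula of Raicu and Weyman \cite{RW14,RW16} for generic determinantal varieties.

\begin{thebibliography}{GRSW}

\bibitem[AGZ]{AGZ} J.~\`Alvarez Montaner, R.~Garc\'ia L\'opez, S.~Zarzuela, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. 174 (2003).

\bibitem[dCM]{dCM} M.~A.~de Cataldo, L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[DM]{DM} O.~Debarre, L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998).

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

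\bibitem[GRSW]{GRSW} P.~G\"orlach, T.~Reichelt, C.~Sevenheck, U.~Walther, \emph{Tautological systems and local cohomology}, arXiv:2607.14602.

\bibitem[HP]{HP} R.~Hartshorne, C.~Polini, \emph{Simple $\D$-module components of local cohomology modules}, J. Algebra 571 (2021).

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner, G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Kem]{Kem} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. 37 (1976).

\bibitem[LP1]{LP1} A.~C.~L\H{o}rincz, M.~Perlman, \emph{Equivariant $\D$-modules on alternating senary $3$-tensors}, arXiv:1809.08955.

\bibitem[LP2]{LP2} A.~C.~L\H{o}rincz, M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

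\bibitem[LRW]{LRW} A.~C.~L\H{o}rincz, C.~Raicu, J.~Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, Comm. Algebra 47 (2019).

\bibitem[LW]{LW} A.~C.~L\H{o}rincz, J.~Weyman, \emph{Local cohomology on a subexceptional series of representations}, arXiv:1910.13820.

\bibitem[LY]{LY} A.~C.~L\H{o}rincz, R.~Yang, \emph{Filtrations of $\D$-modules along semi-invariant functions}, Adv. Math. 499 (2026).

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{Local cohomology at monomial ideals}, J. Symbolic Comput. 29 (2000).

\bibitem[Per1]{Per20} M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times2$ hypermatrices}, arXiv:1809.00352.

\bibitem[Per2]{Per24} M.~Perlman, \emph{Mixed Hodge structure on local cohomology with support in determinantal varieties}, arXiv:2102.04369.

\bibitem[PR]{PR} M.~Perlman, C.~Raicu, \emph{Hodge ideals for the determinant hypersurface}, Selecta Math. 27 (2021).

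\bibitem[Por]{Por} O.~Porras, \emph{Rank varieties and their resolutions}, J. Algebra 186 (1996).

\bibitem[Rai16]{Rai16} C.~Raicu, \emph{Characters of equivariant $\D$-modules on spaces of matrices}, Compositio Math. 152 (2016).

\bibitem[Rai17]{Rai17} C.~Raicu, \emph{Characters of equivariant $\D$-modules on Veronese cones}, Trans. Amer. Math. Soc. 369 (2017), arXiv:1412.8148.

\bibitem[RW14]{RW14} C.~Raicu, J.~Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory 8 (2014).

\bibitem[RW16]{RW16} C.~Raicu, J.~Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. London Math. Soc. 94 (2016).

\bibitem[Ren]{Ren} L.~E.~Renner, \emph{Linear algebraic monoids}, Springer, 2005.

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

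\bibitem[Sol]{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963).

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992).

\bibitem[Tub]{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compositio Math. 161 (2025).

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. 144 (1999).

\bibitem[Vas]{Vas} V.~A.~Vassiliev, \emph{A geometric realization of the homology of classical Lie groups, and complexes $S$-dual to flag manifolds}, St. Petersburg Math. J. 3 (1992).

\bibitem[Wey]{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
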